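\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{Subspace arrangements of maximal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the linearly general subspace arrangements which attain the Derksen--Sidman regularity bound, and improve this bound for every arrangement whose members do not meet a common line.
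\end{abstract}
\maketitle

\section*{Introduction}

Let $X=L_1\cup\dots\cup L_d$ be a union of linear subspaces of $\PP^n$, and let $I_X$ be its homogeneous ideal. Answering a question of Sturmfels, Derksen and Sidman \cite{DS1} proved that the Castelnuovo--Mumford regularity of $I_X$ is at most $d$. Equality holds, for instance, if some line meets $X$ in exactly $d$ points. We call a line which meets every $L_i$ a {\em common transversal}. It is allowed to lie in some of the $L_i$.

In this paper we study the problem of deciding which arrangements attain the bound. For points the answer is classical: they must be collinear. For irreducible curves the corresponding problem was solved by Gruson, Lazarsfeld and Peskine \cite{GLP}, and apart from a few exceptions maximal regularity is again caused by a secant line. For subspaces of arbitrary dimension the problem has, as far as we know, remained open. Conca and Tsakiris \cite{CT1} proved that $\reg I_X\leq d-\lfloor d/(2n-1)\rfloor$ for {\em general} subspaces of codimension at least two. Hong, Huang and Tsakiris \cite{HHT1,HHT2} then showed that for general subspaces of codimension $c$ in a fixed $\PP^n$ the regularity grows like $d^{1/c}$. These results are obtained by degeneration, and they do not say which special positions have large regularity.

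In Section 1 we compare $I_X$ with the tensor product of the Koszul resolutions of the ideals of the $L_i$. In Section 2 we use this comparison to prove Theorem~\ref{bound}: if no line meets more than $\mu$ of the subspaces, then
\[
\reg I_X\leq d-\lfloor d/(\mu+1)\rfloor.
\]
This holds for all arrangements and in every characteristic. In particular, an arrangement of regularity $d$ has a common transversal. For general subspaces of codimension at least two one may take $\mu=2n-2$, which gives back the bound of \cite{CT1}.

Section 3 solves the problem for linearly general arrangements, the class studied in \cite{CH,D,CT2}. By Theorem~\ref{classification}, such an arrangement has regularity $d$ if and only if it has a common transversal, and this happens if and only if $I_X$ needs a generator of degree $d$. We deduce the exact range in which general subspaces of given codimensions attain the bound. In Section 4 we show that some hypothesis on the arrangement is necessary. Theorem~\ref{example} gives eleven subspaces whose ideal has regularity $11$ but is generated in degrees at most $10$. Thus maximal regularity is not always caused by a secant line.

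The localization argument of Section 1 is a variant of the approximation method of \cite{S,DS2} and of the complexes of intersections and products in \cite{D}; see also \cite{CT2}. The idea of deriving a sharp vanishing theorem from an exact complex on the Grassmannian of lines is taken from the work of Aprodu, Farkas, Papadima, Raicu and Weyman on Koszul modules \cite{AFPRW}; transferring complexes to a Grassmannian is also the basic construction of \cite{ES}. Our exact complex differs from that of \cite{AFPRW}, and it requires no restriction on the characteristic.

\section{Intersections of linear ideals and products of Koszul complexes}

Let $K$ be an algebraically closed field, $S=K[x_0,\dots,x_n]$ with $n\geq1$, $\mm$ its graded maximal ideal, and $\PP=\PP^n$. An {\em arrangement} is a union $X=L_1\cup\dots\cup L_d$ of nonempty proper linear subspaces of $\PP$, none of which contains another. Let $U_i\subset S_1$ be the space of linear forms vanishing on $L_i$. We set $c_i=\dim U_i$, $I_i=(U_i)$, and $I_A=\bigcap_{i\in A}I_i$ for $A\subset[d]$. Thus $I_\emptyset=S$ and $I_{[d]}=I_X$.

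All complexes are bounded. The cohomology and local cohomology of a complex always mean its hypercohomology. A complex $\cF$ of coherent sheaves on $\PP$ is called {\em $r$-regular} if $H^j(\cF(k))=0$ whenever $j\geq1$ and $j+k\geq r$. This property is preserved under extensions. Since $I_X$ is saturated, $\reg I_X\leq r$ if and only if its sheaf $\cI_X$ is $r$-regular. The following fact is standard for vector bundles.

\begin{Lemma}
\label{tensor}
Let $\cF$ be an $r$-regular complex of coherent sheaves and $\cG$ an $s$-regular complex of vector bundles. Then $\cF\otimes\cG$ is $(r+s)$-regular.
\end{Lemma}

\begin{proof}
We may assume $r=s=0$. For $0\leq p\leq n$ the bundle $\Omega^p(p)$ has a Koszul resolution whose $j$th term is a sum of copies of $\cO(-1-j)$. Since $H^{q+j}(\cG(-1-j))=0$ for $q\geq 1$, we get $H^q(\cG\otimes\Omega^p(p))=0$ for $q\geq1$. By Beilinson's resolution of the diagonal \cite{B}, in the derived category $\cG$ is an iterated extension of the complexes $H^q(\cG\otimes\Omega^p(p))\otimes\cO(-p)[p-q]$. Hence $\cF\otimes\cG$ is an iterated extension of complexes $\cF(-p)[m]$ with $m\geq p\geq0$, and each of these is $0$-regular.
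\end{proof}

Let $P_i$ be the Koszul resolution of $I_i$. Its term in homological degree $a\geq0$ is $\bigwedge^{a+1}U_i\otimes S(-a-1)$. We set $P_A=\bigotimes_{i\in A}P_i$. Multiplication defines a map of complexes $P_A\to I_A$, whose mapping cone we denote by $Q_A$. The sheafifications of $I_A,P_A,Q_A$ are written $\cI_A,\cP_A,\cQ_A$.

The $j$th term of $P_A$ is a sum of copies of $S(-|A|-j)$. Therefore
\begin{equation}
\label{product}
H^i_\mm(P_A)_k=0\quad\text{for } i+k>|A|.
\end{equation}
For a complex $M$ of graded modules in nonnegative homological degrees one has
\begin{equation}
\label{compare}
H^{j+1}_\mm(M)_k\cong H^j(\PP,\widetilde M(k))\quad\text{for } j\geq1.
\end{equation}
In particular, $\cP_A$ is $|A|$-regular.

\begin{Lemma}
\label{cube}
Suppose that $\bigcap_{i\in A}L_i=\emptyset$. Let $\cG$ be a complex of vector bundles such that $\cI_B\otimes\cP_{A\setminus B}\otimes\cG$ is $r$-regular for all proper subsets $B$ of $A$. Then the natural map
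\[
\bigoplus_{i\in A}H^j(\cI_{A\setminus\{i\}}\otimes\cP_i\otimes\cG(k))\longrightarrow H^j(\cI_A\otimes\cG(k))
\]
is surjective for $j\geq1$ and $j+k\geq r-1$. In particular, $\cI_A\otimes\cG$ is $r$-regular.
\end{Lemma}

\begin{proof}
The maps $\cI_B\otimes\cP_i\to\cI_B\otimes\cI_i\to\cI_{B\cup\{i\}}$ make the complexes $\cI_B\otimes\cP_{A\setminus B}\otimes\cG$, for $B\subset A$, into a commutative cube. With the usual signs we obtain a complex of complexes
\[
0\to\cM_{|A|}\to\dots\to\cM_1\to\cM_0\to0,\qquad
\cM_s=\bigoplus_{|A\setminus B|=s}\cI_B\otimes\cP_{A\setminus B}\otimes\cG.
\]
Each point of $\PP$ lies outside some $L_i$ with $i\in A$. Near this point $\cI_B=\cI_{B\cup\{i\}}$, and $\cP_i\to\cO$ is a homotopy equivalence. Hence all edges of the cube in direction $i$ are quasi-isomorphisms there. It follows that the total complex is exact.

Consequently the cone of $\cM_1\to\cM_0$ is an iterated extension of the complexes $\cM_s[s-1]$ with $s\geq2$. These are $(r-1)$-regular, and this gives the surjectivity. The last assertion follows because $\cM_1$ is $r$-regular.
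\end{proof}

\begin{Theorem}
\label{cone}
For every $A\subset[d]$ one has $H^i_\mm(Q_A)_k=0$ whenever $i+k\geq|A|$. In particular, $\cQ_A$ is $(|A|-1)$-regular.
\end{Theorem}

\begin{proof}
The second statement follows from the first by (\ref{compare}). We prove the first by induction on $|A|$, for all polynomial rings at once. If $|A|\leq1$, then $Q_A$ is exact. Let $|A|\geq2$.

The complex $Q_A$ is extended from the corresponding complex over the subring of $S$ generated by $\sum_{i\in A}U_i$. By the K\"unneth formula, adjoining a variable $y$ raises the cohomological index of local cohomology by one and tensors it with $y^{-1}K[y^{-1}]$. This preserves the assertion. Moreover the $U_i$ with $i\in A$ define an arrangement over the subring, since none of them contains another. So we may assume that $\sum_{i\in A}U_i=S_1$, that is, $\bigcap_{i\in A}L_i=\emptyset$.

By (\ref{product}) it suffices to show that $H^i_\mm(P_A)_k\to H^i_\mm(I_A)_k$ is surjective for $i+k\geq|A|$. For $i\leq1$ the target is zero, because $I_A$ is saturated. By (\ref{compare}) it remains to show that
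\[
H^j(\cP_A(k))\to H^j(\cI_A(k))
\]
is surjective for $j\geq1$ and $j+k\geq|A|-1$.

Let $B$ be a proper subset of $A$. The cone of $\cP_A\to\cI_B\otimes\cP_{A\setminus B}$ is $\cQ_B\otimes\cP_{A\setminus B}$, which is $(|A|-1)$-regular by induction and Lemma~\ref{tensor}. Hence $\cI_B\otimes\cP_{A\setminus B}$ is $|A|$-regular, and in the above range $H^j(\cP_A(k))$ maps onto $H^j(\cI_B\otimes\cP_{A\setminus B}(k))$. Now Lemma~\ref{cube}, with $\cG=\cO$ and $r=|A|$, completes the proof.
\end{proof}

Part (a) of the next corollary is the theorem of Derksen and Sidman.

\begin{Corollary}
\label{generators}
Let $X$ be an arrangement of $d$ subspaces. Then
\begin{enumerate}
\item[(a)] $\reg I_X\leq d$;
\item[(b)] $(I_X)_d=U_1U_2\cdots U_d+S_1(I_X)_{d-1}$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Statement (a) follows from (\ref{product}) and Theorem~\ref{cone}. For (b) let $Q=Q_{[d]}$, so that $H_0(Q)=I_X/I_1\cdots I_d$. Let $E$ be the Koszul complex on the variables. Then $H_0(Q)\otimes K=H_0(Q\otimes E)$. As $Q\otimes E$ has homology of finite length, there is a spectral sequence $H_p(H^i_\mm(Q)\otimes E)\Rightarrow H_{p-i}(Q\otimes E)$. Thus $H_0(Q\otimes E)_d$ has a filtration by subquotients of the spaces $H^i_\mm(Q)_{d-i}\otimes\bigwedge^iS_1$. These vanish by Theorem~\ref{cone}.
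\end{proof}

\section{Arrangements without a common transversal}

Let $n\geq2$, and let $G$ be the Grassmannian of lines in $\PP$. We denote by $\cW$ the rank two bundle on $G$ whose fibre at a line $\ell$ is $H^0(\ell,\cO(1))$, and we set $\cO_G(1)=\det\cW$. Let $F\subset\PP\times G$ be the incidence variety, with projections $\rho\colon F\to\PP$ and $\pi\colon F\to G$. For $a\geq0$ one has $R\pi_*\rho^*\cO(a)=\Sym^a\cW$.

The map $\rho$ is a $\PP^{n-1}$-bundle, and $\pi^*\cO_G(1)$ has degree one on its fibres. Since $\omega_F=\rho^*\cO(-2)\otimes\pi^*\cO_G(-n)$, the relative canonical bundle of $\rho$ is $\rho^*\cO(n-1)\otimes\pi^*\cO_G(-n)$. Hence
\begin{equation}
\label{push}
R\rho_*\pi^*\cO_G(t)=
\begin{cases}
0&\text{if } -n<t<0,\\
\cO(1-n)[1-n]&\text{if } t=-n.
\end{cases}
\end{equation}

\begin{Lemma}
\label{kernel}
Let $a_1,\dots,a_d\geq0$ be integers with sum $j\leq2n-1$, and let $\cN$ be the kernel of the multiplication map $\bigotimes_i\Sym^{a_i}\cW\to\Sym^j\cW$. Then $H^m(G,\cN(-n))=0$ for all $m$.
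\end{Lemma}

\begin{proof}
For $a,a'\geq1$, restriction to the diagonal of $F\times_GF$ gives, in any characteristic, an exact sequence
\[
0\to(\Sym^{a-1}\cW\otimes\Sym^{a'-1}\cW)(1)\to\Sym^a\cW\otimes\Sym^{a'}\cW\to\Sym^{a+a'}\cW\to0.
\]
Using it repeatedly we obtain a filtration of $\cN$ with factors $(\Sym^{j-2b}\cW)(b)$, where $1\leq b\leq j/2$. In particular $-n<b-n<0$. By (\ref{push}),
\[
H^m(G,(\Sym^{j-2b}\cW)(b-n))=H^m(F,\rho^*\cO(j-2b)\otimes\pi^*\cO_G(b-n))=0.\qedhere
\]
\end{proof}

The complexes $\cP_i$ make sense for arbitrary proper linear subspaces, and (\ref{product}) remains valid. In the next statement we allow empty subspaces as well as inclusions.

\begin{Proposition}
\label{vanishing}
Let $L_1,\dots,L_d$ be proper linear subspaces of $\PP^n$, $n\geq 1$, which have no common transversal. Then $\cP=\cP_1\otimes\dots\otimes\cP_d$ is $(d-1)$-regular.
\end{Proposition}

\begin{proof}
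If some $L_i$ is empty, then $\cP_i\to\cO$ is a quasi-isomorphism, and the claim follows from (\ref{product}). This covers the case $n=1$. We now assume that $n\geq2$ and that no $L_i$ is empty, and use induction on $n$. Since $\cP$ is $d$-regular, we have to show that $H^j(\cP(d-1-j))=0$ for $j\geq1$.

Let $H$ be a hyperplane containing no $L_i$. Then $\cP|_H$ is the complex attached to the subspaces $L_i\cap H$ of $H$, so it is $(d-1)$-regular by induction. The exact sequence
\begin{equation}
\label{hyperplane}
H^{j-1}(\cP|_H(d-j))\to H^j(\cP(d-1-j))\to H^j(\cP(d-j))=0
\end{equation}
gives the vanishing for $j\geq2$. It remains to prove that $H^1(\cP(d-2))=0$.

Consider the following complexes of vector bundles on $G$, where $\pi_*\rho^*$ is applied term by term:
\[
\cK_i=\pi_*\rho^*(\cP_i^\vee(-1)),\qquad \cT=\cK_1\otimes\dots\otimes\cK_d,\qquad \cE=\pi_*\rho^*(\cP^\vee(-d)).
\]
Their terms in cohomological degree $j\geq0$ are $\cK_i^j=\bigwedge^{j+1}U_i^*\otimes\Sym^j\cW$ and
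\[
\cT^j=\bigoplus_{|\mathbf a|=j}C_{\mathbf a}\otimes\bigotimes_{i=1}^d\Sym^{a_i}\cW,\qquad
\cE^j=\bigoplus_{|\mathbf a|=j}C_{\mathbf a}\otimes\Sym^j\cW,
\]
where $\mathbf a\in\mathbb N^d$ and $C_{\mathbf a}=\bigotimes_i\bigwedge^{a_i+1}U_i^*$. The terms of $\rho^*(\cP^\vee(-d))$ have no higher direct images under $\pi$. Hence (\ref{push}) and Serre duality give
\begin{equation}
\label{dual}
H^{2n-2}(G,\cE(-n))\cong H^{n-1}(\PP,\cP^\vee(1-n-d))\cong H^1(\PP,\cP(d-2))^*.
\end{equation}

We claim that $\cT$ is exact. Let $\ell$ be a line and $W=H^0(\ell,\cO(1))$. By hypothesis $\ell$ misses some $L_i$, so that the restriction $U_i\to W$ is surjective. Choose a basis of $U_i$ whose image is $w_1,w_2,0,\dots,0$, where $w_1,w_2$ is a basis of $W$. The cohomology of the Koszul cochain complex $\bigwedge U_i^*\otimes\Sym W$ of this sequence lies in symmetric degree $0$ and in exterior degrees at least $2$. The fibre of $\cK_i$ at $\ell$ is the direct summand $\bigoplus_a\bigwedge^{a+1}U_i^*\otimes\Sym^aW$ of this complex, and is therefore exact. So every fibre of $\cT$ is exact, and the claim follows.

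Multiplication of sections defines a surjective map of complexes $\cT\to\cE$. Let $\cN^\bullet$ be its kernel. By Lemma~\ref{kernel} the bundles $\cN^j(-n)$ with $j\leq2n-1$ have no cohomology. The terms with $j\geq2n$ contribute to hypercohomology only in degrees at least $2n$. Since $\cT$ is exact, we conclude that
\[
H^{2n-2}(G,\cE(-n))\cong H^{2n-1}(G,\cN^\bullet(-n))=0.
\]
By (\ref{dual}) this completes the proof.
\end{proof}

\begin{Theorem}
\label{bound}
Let $X=L_1\cup\dots\cup L_d$ be an arrangement, and suppose that no line meets more than $\mu$ of the $L_i$. Then
\[
\reg I_X\leq d-\left\lfloor\frac{d}{\mu+1}\right\rfloor.
\]
In particular, if $\reg I_X=d$, then $X$ has a common transversal.
\end{Theorem}

\begin{proof}
Let $\nu=\lfloor d/(\mu+1)\rfloor$. By Corollary~\ref{generators} we may assume that $\nu\geq1$. We show by induction on $|A|$ that $\cI_A\otimes\cP_{[d]\setminus A}$ is $(d-\nu)$-regular for all $A\subset[d]$. The case $A=[d]$ is the theorem.

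Suppose that $|A|\leq\mu$. Write $[d]$ as a disjoint union $B_1\cup\dots\cup B_\nu\cup D$ with $|B_t|=\mu+1$ for all $t$ and $A\subset B_1$. Each $\cP_{B_t}$ is $\mu$-regular by Proposition~\ref{vanishing}. The cone $\cQ_A\otimes\cP_{B_1\setminus A}$ of the map $\cP_{B_1}\to\cI_A\otimes\cP_{B_1\setminus A}$ is $\mu$-regular by Theorem~\ref{cone} and Lemma~\ref{tensor}. Hence $\cI_A\otimes\cP_{B_1\setminus A}$ is $\mu$-regular. Tensoring with $\cP_{B_2},\dots,\cP_{B_\nu}$ and $\cP_D$, we see that $\cI_A\otimes\cP_{[d]\setminus A}$ is $(\nu\mu+|D|)$-regular, and $\nu\mu+|D|=d-\nu$.

Suppose that $|A|>\mu$. Then $\bigcap_{i\in A}L_i=\emptyset$, since any line through a common point would meet more than $\mu$ subspaces. The claim now follows from the induction hypothesis and Lemma~\ref{cube} with $\cG=\cP_{[d]\setminus A}$.
\end{proof}

\section{Linearly general arrangements of maximal regularity}

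An arrangement is called {\em linearly general} if
\[
\dim\sum_{i\in A}U_i=\min\Bigl\{n+1,\sum_{i\in A}c_i\Bigr\}\quad\text{for all } A\subset[d].
\]
In \cite{D} such arrangements are called transversal. Every union of pairwise disjoint subspaces is an example.

If $X$ is linearly general, then the subspaces through any given point are defined by disjoint sets of coordinates. Hence $\cP_{[d]}$ is a resolution of $\cI_X$, and $\cI_X\cong\cI_1\otimes\dots\otimes\cI_d$. Write $[s^n]f$ for the coefficient of $s^n$ in a power series $f$. Since $\chi(\cO(k))=[s^n](1-s)^{-k-1}$, we obtain Derksen's formula \cite{D}
\begin{equation}
\label{chi}
\chi(\cI_X(k))=[s^n]\,(1-s)^{-k-1}\prod_{i=1}^d(1-s^{c_i}).
\end{equation}
For $k\geq d-1$ this number equals $\dim(I_X)_k$, because $\cI_X$ is $d$-regular.

\begin{Theorem}
\label{classification}
For a linearly general arrangement $X$ of $d$ subspaces the following conditions are equivalent:
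\begin{enumerate}
\item[(a)] $\reg I_X=d$;
\item[(b)] $I_X$ has a minimal generator of degree $d$;
\item[(c)] $\cI_X(d-1)$ is not generated by its global sections;
\item[(d)] $X$ has a common transversal.
\end{enumerate}
\end{Theorem}

\begin{proof}
Since $\reg I_X\leq d$, we have (c) $\Rightarrow$ (b) $\Rightarrow$ (a). The implication (a) $\Rightarrow$ (d) is contained in Theorem~\ref{bound}.

(d) $\Rightarrow$ (c): Let $\ell$ be a common transversal. If $\ell\subset L_i$, then $\cI_i\otimes\cO_\ell\cong U_i\otimes\cO_\ell(-1)$. Otherwise $\ell\cap L_i$ is a reduced point, and the image of $\cI_i$ in $\cO_\ell$ is $\cO_\ell(-1)$. In both cases $\cI_i$ maps onto $\cO_\ell(-1)$. Therefore $\cI_X(d-1)\cong(\cI_1\otimes\dots\otimes\cI_d)(d-1)$ maps onto $\cO_\ell(-1)$, which has no nonzero section.
\end{proof}

For lines the next statement also follows from \cite{HH}, and in codimension two the strict inequality is contained in \cite{CT1}.

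\begin{Corollary}
\label{general}
Let $X\subset\PP^n$ be the union of $d$ general subspaces of codimensions $c_1,\dots,c_d$. Then $\reg I_X=d$ if $\sum_i(c_i-1)\leq2n-2$, and $\reg I_X<d$ otherwise.
\end{Corollary}

\begin{proof}
General subspaces are linearly general. The lines meeting $L_i$ form a special Schubert variety of codimension $c_i-1\leq n-1$ in $G$, and $\dim G=2n-2$. If $\sum_i(c_i-1)\leq2n-2$, then the product of their classes is nonzero by Pieri's rule, so they have a common point. Otherwise general translates of them have empty intersection \cite{K}. Now apply Theorem~\ref{classification}.
\end{proof}

Five skew lines in $\PP^3$ lie on a cubic surface if and only if they have a common transversal. This classical fact extends to all dimensions. For general subspaces, condition (c) below goes back to \cite{CT1}.

\begin{Corollary}
\label{codimtwo}
Let $n\geq2$, and let $X\subset\PP^n$ be a linearly general arrangement of $2n-1$ subspaces of codimension two. The following conditions are equivalent:
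\begin{enumerate}
\item[(a)] $X$ has no common transversal;
\item[(b)] $X$ lies on no hypersurface of degree $2n-3$;
\item[(c)] $I_X$ has a $(2n-2)$-linear resolution.
\end{enumerate}
\end{Corollary}

\begin{proof}
Let $d=2n-1$. By (\ref{chi}) we have $\chi(\cI_X(d-2))=[s^n](1-s)(1+s)^d=0$. As $\cI_X$ is $d$-regular, it follows that
\begin{equation}
\label{square}
\dim(I_X)_{d-2}=\dim H^1(\cI_X(d-2)).
\end{equation}
If (a) holds, then $\reg I_X\leq d-1$. So both sides of (\ref{square}) vanish, and we get (c). Clearly (c) implies (b).

Suppose that $X$ has a common transversal. We show that $(I_X)_{d-2}\neq0$. Let $Y$ be the set of all $d$-tuples of subspaces of codimension two which have a common transversal. It is irreducible, being the image of a bundle over $G$ whose fibres are products of Schubert varieties. The dimension of $\bigcap_i(I_i)_{d-2}$ is upper semicontinuous on $Y$, and linear generality is an open condition. Hence we may assume that $X$ is a general member of $Y$.

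Any $2n-2$ subspaces of codimension two have a common transversal. Therefore $L_1,\dots,L_{d-1}$ are general, and $X$ has only finitely many common transversals. A general hyperplane $H$ contains none of them. Proposition~\ref{vanishing}, applied in $H$, and the sequence (\ref{hyperplane}) show that $H^j(\cI_X(d-1-j))=0$ for $j\geq2$. But $\reg I_X=d$ by Theorem~\ref{classification}. Thus $H^1(\cI_X(d-2))\neq0$, and (\ref{square}) gives the assertion.
\end{proof}

\section{Maximal regularity without an extremal line}

If a line meets $X$ in a finite scheme of length $d$, then $I_X$ needs a generator of degree $d$. The following result shows that, without linear generality, condition (a) of Theorem~\ref{classification} implies neither (b) nor (c).

\begin{Theorem}
\label{example}
Suppose that $\operatorname{char}K\neq3$. There is an arrangement $X$ of eleven subspaces of codimension three in $\PP^{14}$ such that $\reg I_X=11$ and $I_X$ is generated in degrees at most $10$.
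\end{Theorem}

\begin{proof}
Let $M=\{3,\dots,11\}$, $R=K[x_1,x_2,x_3,y_1,y_2,y_3]$ and $S=R[z_k\colon k\in M]$. For $a\in K^3$ we write $x(a)$ and $y(a)$ for the linear forms in the $x_i$ and in the $y_i$ with coefficient vector $a$. Fix $\zeta\in K$ with $\zeta^2+\zeta+1=0$. Then $\zeta\neq\pm1$. Choose general vectors $a_k,b_k\in K^3$ for $k\in M$. Any three of these eighteen vectors are independent, and the tensors $a_k\otimes b_k$ form a basis of $K^3\otimes K^3$. We set
\[
v_k=x(a_k)+y(a_k),\qquad w_k=x(b_k)+\zeta y(b_k),\qquad V_k=\langle v_k,w_k\rangle.
\]
Let $X$ be the arrangement defined by
\[
U_1=\langle x_1,x_2,x_3\rangle,\qquad U_2=\langle y_1,y_2,y_3\rangle,\qquad U_k=V_k+Kz_k\quad(k\in M).
\]

We first consider the generators of $I_X$. The irreducible quadric
\[
\beta_k=\zeta x(a_k)y(b_k)-x(b_k)y(a_k)=x(a_k)w_k-x(b_k)v_k
\]
belongs to $I_1\cap I_2\cap I_k$. We identify $U_1U_2$ with $U_1\otimes U_2=K^3\otimes K^3$. Then $\beta_k=(\zeta-\sigma)(a_k\otimes b_k)$, where $\sigma$ exchanges the two factors. Since $\zeta\neq\pm1$, the $\beta_k$ form a basis of $U_1U_2$. Now $\beta_k\prod_{l\in M\setminus\{k\}}U_l\subset(I_X)_{10}$ for each $k$. Hence $U_1U_2\cdots U_{11}\subset S_1(I_X)_{10}$, and Corollary~\ref{generators} shows that $I_X$ is generated in degrees at most $10$.

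It remains to prove that $\Tor_1^S(I_X,K)_{12}\neq0$. For $B\subset M$ consider the ideal
\[
N_B=U_1R\cap U_2R\cap\bigcap_{k\in B}V_kR
\]
of $R$. The ideal $I_X$ is multigraded in the $z_k$, and for $f\in R$ one has $f\prod_{k\in M\setminus B}z_k\in I_X$ if and only if $f\in N_B$. Thus the part of $z$-degree $(1,\dots,1)$ of the Koszul complex of $I_X$ with respect to the $z_k$ is the complex of $R$-modules
\[
C\colon\quad\dots\to\bigoplus_{k<l}N_{\{k,l\}}\to\bigoplus_kN_{\{k\}}\to N_\emptyset\to0,
\]
whose maps are signed inclusions. Since the $\beta_k$ generate $N_\emptyset$, we have $H_0(C)=0$. Hence the part of $z$-degree $(1,\dots,1)$ of $\Tor_1^S(I_X,K)$ is $H_1(C)\otimes_RK$. It therefore suffices to show that $H_1(C)$ is zero in degrees at most $2$ and nonzero in degree $3$.

For $k\neq l$ the spaces $U_1,U_2,V_k,V_l$ define a linearly general arrangement in $\PP^5$. Indeed, $U_1+U_2=U_1+V_k+V_l=U_2+V_k+V_l=R_1$, and any two of the four spaces intersect in zero. By (\ref{chi}),
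\[
\dim(N_{\{k\}})_2=1,\qquad\dim(N_{\{k\}})_3=18,\qquad\dim(N_{\{k,l\}})_3=4.
\]
So $(N_{\{k\}})_2=K\beta_k$, and $H_1(C)$ vanishes in degrees at most $2$. Moreover
\begin{equation}
\label{cubics}
(N_{\{k,l\}})_3=V_l\beta_k\oplus V_k\beta_l.
\end{equation}
Omitting the index $k$, we have for all $c\in K^3$ the identities
\begin{equation}
\label{identities}
\begin{aligned}
x(c)\beta&=\zeta\,v\,x(c)\,y(b)-w\,x(c)\,y(a),\\
y(c)\beta&=w\,x(a)\,y(c)-v\,x(b)\,y(c).
\end{aligned}
\end{equation}
They show that $R_1\beta_k\subset V_kU_1U_2$. By Corollary~\ref{generators}(b) the multiplication map
\[
V_k\otimes U_1\otimes U_2\to(N_{\{k\}})_3
\]
is then surjective. Comparing dimensions, we see that it is bijective.

Write $[p,q,r]$ for the determinant of three vectors of $K^3$. Choose a linear form $\Theta$ on $R_1\otimes U_1\otimes U_2$ such that
\begin{align*}
\Theta(x(p),x(q),y(r))-\Theta(x(q),x(p),y(r))&=-(\zeta+1)[p,q,r],\\
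\Theta(y(p),x(q),y(r))-\Theta(y(r),x(q),y(p))&=[p,q,r].
\end{align*}
This is possible because every alternating bilinear map is the difference of a bilinear map and its transpose. Let $\psi_k$ be the restriction of $\Theta$ to $V_k\otimes U_1\otimes U_2$, viewed as a linear form on $(N_{\{k\}})_3$. We claim that
\begin{equation}
\label{compatible}
\psi_k(u\beta_k)=\Theta(u\otimes\beta_k)\quad\text{for all } u\in R_1.
\end{equation}
We compute $\Theta(u\otimes\beta)-\psi(u\beta)$ by means of (\ref{identities}). For $u=x(c)$ it equals
\[
-(\zeta+1)\bigl(\zeta[c,a,b]-[c,b,a]\bigr)-\zeta[a,c,b]=-(\zeta^2+\zeta+1)[a,b,c]=0,
\]
and for $u=y(c)$ it equals
\[
\zeta[c,a,b]-[c,b,a]+(\zeta+1)[b,a,c]=0.
\]
This proves (\ref{compatible}).

If $u\in V_l$, then $\psi_l(u\beta_k)=\Theta(u\otimes\beta_k)$ by definition. Hence (\ref{cubics}) and (\ref{compatible}) show that $\psi_k$ and $\psi_l$ agree on $(N_{\{k,l\}})_3$. In other words, the linear form $\sum_k\psi_k$ on $(C_1)_3$ vanishes on all boundaries.

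On the other hand $\sum_kV_k=R_1$. So the tensor
\[
\tau=y_1\otimes x_2\otimes y_3-y_3\otimes x_2\otimes y_1
\]
can be written as $\sum_k\tau_k$ with $\tau_k\in V_k\otimes U_1\otimes U_2$. As the image of $\tau$ in $R$ is zero, the family $(\tau_k)$ is a cycle in $(C_1)_3$. It is not a boundary, because $\sum_k\psi_k(\tau_k)=\Theta(\tau)=1$. Thus $H_1(C)_3\neq0$, and $\reg I_X=11$.
\end{proof}

For arrangements which are not linearly general, a common transversal is necessary for maximal regularity by Theorem~\ref{bound}. It is not sufficient, as one sees from the cone over three general points of $\PP^2$. We do not know a geometric condition which is both necessary and sufficient in this generality.

The bound of Theorem~\ref{bound} is attained by every linearly general arrangement in which a line meets $d-1$ subspaces but no line meets all of them. We do not know the optimal bound when $d$ is much larger than $\mu$. It must grow linearly in $d$, since $d\geq3$ points on a smooth conic have $\mu=2$ and regularity $\lfloor d/2\rfloor+1$.

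\end{document}
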